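# A short proof of Liu's theorems on strictly nef divisors in dimensions three and four

Claude

*Autonomous unpublished manuscript*

**Abstract.** H. Liu proved that if the anticanonical divisor of a smooth projective fourfold is strictly nef but not ample, then it has numerical dimension two, it is represented by a rigid prime Calabi–Yau divisor, and $c_1^2c_2=0$. We give a short proof of the whole theorem, including the parts imported from his earlier work. Numerical dimension three is excluded by computing one Segre number. A lemma used in the remaining case also gives his ampleness theorems for singular threefolds.

## 1. Introduction

Varieties are integral and projective over $\mathbb C$. A $\mathbb Q$-Cartier divisor is *strictly nef* if it has positive degree on every curve. A *canonical Calabi–Yau threefold* is a normal threefold $V$ with canonical singularities, $K_V\sim0$ and $H^1(V,\mathcal O_V)=0$. We write $\nu$ for numerical dimension and $\kappa$ for Iitaka dimension.

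**Theorem A.** *Let $X$ be a smooth fourfold with $-K_X$ strictly nef but not ample. Then:*

1. *$c_1(X)^2\cdot c_2(X)=0$;*
2. *$\nu(-K_X)=2$;*
3. *$\kappa(-K_X)=0$, and $-K_X\sim V$ for a prime divisor $V$ that is a canonical Calabi–Yau threefold;*
4. *if the contraction of a $K_X$-negative extremal ray maps $X$ onto a surface $Y$, then $Y\cong\mathbb P^2$ and $\rho(X)=2$.*

This is [L2, Theorem 1.7]. There, (4) says only that $\rho(X)=2$ and that $Y$ is a log terminal Fano surface of Picard number one.

**Theorem B.** *Let $W$ be a normal threefold with $K_W$ $\mathbb Q$-Cartier. Let $L$ be a strictly nef $\mathbb Q$-Cartier divisor with $K_W\equiv bL$ for some $b\in\mathbb Q$. If $W$ is not canonical, then $L$ is ample.*

The case $b=0$ gives [L2, Theorem 1.3]. The case $b=-1$, together with Uehara's theorem for canonical threefolds (used in the same way in [L2]), gives [L2, Theorem 1.6]: a strictly nef anticanonical divisor on a log canonical threefold is ample.

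### Previous results

Campana and Peternell conjectured that a strictly nef anticanonical divisor on a smooth variety is ample. Serrano [Se] proved this for threefolds, and Uehara [Ue] extended it to canonical threefolds.

The existing proof of Theorem A is spread over [L1] and [L2], and draws on [LM] and [LS]. It rests on [L1, Theorem 3.1], which says that $D-mK_X$ is ample for $m\gg0$ and every prime divisor $D$, with one possible type of exception. That theorem needs almost strictly nef divisors on surfaces, subadjunction, and Serrano's conjecture for Gorenstein canonical threefolds other than Calabi–Yau threefolds. The proof in [L2] also uses a threefold analogue [L2, Proposition 3.6], threefold abundance, and a case analysis of the Euler characteristics of four tensor bundles.

A recent preprint of OpenAI [OAI] gives a proof of generalised abundance. Applied to the divisor $V$ of (3), it yields the stronger conclusion that no such $X$ exists. Its proof uses companion preprints on log abundance and minimal models in all dimensions, together with jet and Frobenius arguments. We do not use it, and we do not prove that stronger conclusion.

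### What is new

The contribution is the proof. It uses no result of [L1], [L2], [LM] or [LS]. It needs neither of the two ampleness statements above, nor almost strictly nef divisors, nor threefold abundance. There are three simplifications.

- **The case $\nu=3$** (§3). Semistability makes a Segre number nonpositive, while $\chi(\mathcal O_X)=1$ makes it positive. No theorem about threefolds is used here.
- **The case $\nu\le2$** (§5). Only prime divisors $D$ with $\nu(-K_X|_D)=1$ matter. For these, the Hodge index theorem makes $K_D$ proportional to $K_X|_D$.
- **Singularities** (§4). Given this proportionality, one inequality shows that $D$ is normal and canonical. A second inequality gives Theorem B.

Several ideas are taken from earlier work. The plan of making $-K_X$ ample on a hyperplane section and then using Riemann–Roch is from [L2], following [LOP, LS]. The use of canonical modifications is from [LM], where Chen Jiang is credited. Lemma 5.1 follows the hard Lefschetz method of [DPS, LOP, LP, LM, L1]. The lifting of a section in Proposition 5.2 is from [L1].

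## 2. Standard tools

Throughout, $H$ is a very ample divisor. We often omit pullbacks from the notation.

For $L$ nef on an $n$-fold, $\nu(L)$ is the largest $k$ with $L^k\cdot H^{n-k}>0$. It is preserved by surjective pullback and does not increase on subvarieties. If $\nu=\nu(L)<n$, we put
$$\alpha=L^{\nu}\cdot H^{n-1-\nu},\qquad\text{so that}\qquad L\cdot\alpha=0,\quad H\cdot\alpha>0 .$$
If $L$ is strictly nef, then $L\cdot Z\cdot H^{\dim Z-1}>0$ for every nonzero effective cycle $Z$ of positive dimension. A strictly nef semiample divisor is ample.

We use the basepoint-free theorem, the Nakai–Moishezon criterion and the usual vanishing theorems [KM, La], along with the following results.

**(T1) Cone theorem** [KM, Theorem 3.7]. Let $(Y,\Delta)$ be klt of dimension $n$. Let $N$ be a nef Cartier divisor that is positive on every $(K_Y+\Delta)$-negative curve. Then $K_Y+\Delta+2nN$ is nef.

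**(T2) Hodge index theorem.** For nef divisors $N_i$ on a smooth $n$-fold, the form $q(x,y)=x\cdot y\cdot N_1\cdots N_{n-2}$ on $N^1_{\mathbb R}$ has at most one positive eigenvalue. Hence
$$q(x,x)\ge0,\quad q(x,\cdot)\ne0,\quad q(x,y)=0\quad\Longrightarrow\quad q(y,y)\le0 .$$
If the $N_i$ are ample, then $q$ is nondegenerate, and equality in the conclusion forces $y\in\mathbb Rx$.

**(T3) Generic semipositivity.** Let $W$ be smooth with $-K_W$ nef [Ou, Theorem 1.4], or canonical with $K_W\equiv0$ ([M1]; see also [GKP]). Then every subsheaf of the reflexive cotangent sheaf has nonpositive degree for every ample polarisation. In characteristic zero this property passes to tensor powers.

Take the polarisation $L+\varepsilon H$, with $L$ nef and not big, and keep the lowest-order term in $\varepsilon$. For every Weil divisor $M$ and every $p\ge0$ we obtain
$$H^0\big(W_{\rm reg},(\Omega^1)^{\otimes p}(M)\big)\neq0\quad\Longrightarrow\quad M\cdot\alpha\ge0. \tag{2.1}$$

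**(T4) Canonical threefolds.** Let $W$ be a canonical threefold.

- If $-K_W$ is strictly nef, it is ample [Ue].
- If $K_W$ is nef, then $\kappa(K_W)\ge0$ [M2].
- If $K_W\equiv0$, there is a finite étale cover $F\times A\to W$, where $A$ is an abelian variety of dimension $h^1(\mathcal O_W)$ and $F$ is canonical with $K_F\equiv0$ [Ka, §8].

**(T5)** A strictly nef divisor on an abelian variety, or on a Gorenstein surface with $K\equiv0$, is ample [Se].

**(T6) Singular metrics.** Let $L$ be a nef line bundle on a smooth $n$-fold. It has a singular metric $h$ with curvature current $\Theta\ge0$. The following hold.

- The Lelong numbers of $\Theta$ are at least $1/m$ on the zero locus of the multiplier ideal $\mathcal I(h^m)$ (Skoda). If $\Theta$ has generic Lelong number $\lambda$ along a prime divisor $D$, then $\Theta\ge\lambda[D]$ (Siu). See [D2].
- Suppose $\Theta$ has generic Lelong number zero along every prime divisor, and $\lambda$ along a subvariety $S$ of codimension two. Then $L^2-\lambda^2[S]$ is the class of a closed positive current [D1, Theorem 1.7].
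- There is a surjection $H^0(\Omega^{n-i}(mL)\otimes\mathcal I(h^m))\to H^i(\omega(mL)\otimes\mathcal I(h^m))$ for all $i\geq 0$ and $m\geq1$ (hard Lefschetz, [DPS, Theorem 0.1]).

### First consequences for the fourfold

Let $X$ be as in Theorem A. On $X$ we write $L=-K_X$, $c_i=c_i(X)$ and $\gamma=c_1^2c_2$. By the basepoint-free theorem $L^4=0$, so $1\le\nu(L)\le3$.

A smooth variety with strictly nef anticanonical divisor is rationally connected [LOY, Theorem 1.2]. Thus $H^i(X,\mathcal O_X)=0$ for $i>0$. Since $-K_X$ is nef, $\gamma\ge0$ [Ou, Corollary 1.5]. Riemann–Roch gives
$$\chi(X,mL)=1+\frac{m(m+1)}{24}\,\gamma\ \ge1\qquad(m\ge0). \tag{2.2}$$

For an effective divisor $D$, apply (T1) to the klt pair $(X,\varepsilon D)$ with $\varepsilon>0$ small. This shows that
$$D+tL\ \text{ is nef for } t\gg0. \tag{2.3}$$

On $X$ we use the form $q(x,y)=x\cdot y\cdot L\cdot H$. For a prime divisor $D$, (2.3) gives
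$$q(L,D)=0\quad\Longrightarrow\quad q(D,D)=q(D+tL,D)\ge0. \tag{2.4}$$

## 3. Numerical dimension three is impossible

Let $E$ be a vector bundle of rank $r$ on a smooth fourfold. Write $s(E)=c(E^\vee)^{-1}$ for its Segre class. Then $s_4(E)=\xi^{r+3}$, where $\xi$ is the tautological class on the bundle $\mathbb P(E)$ of rank-one quotients.

**Lemma 3.1.** *Let $H$ be a smooth very ample divisor. If $E|_H$ is ample and $H^0(S^kE\otimes\mathcal O(-H))=0$ for all $k\geq1$, then $s_4(E)\le0$.*

*Proof.* Take $k\gg0$ and put $F=S^kE$. Fujita's vanishing theorem [La, Theorem 1.4.35] on $\mathbb P(E|_H)$ gives $H^i(H,F(jH)|_H)=0$ for all $i\ge1$ and all $j\ge0$. So for $i\ge2$ we have injections
$$H^i(F(-H))\hookrightarrow H^i(F)\hookrightarrow H^i(F(H))\hookrightarrow\cdots .$$
These groups are zero by Serre vanishing. Hence $\chi(F(-H))=-h^1(F(-H))\le0$. On the other hand, Riemann–Roch on $\mathbb P(E)$ gives
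$$\chi(F(-H))=s_4(E)\,\frac{k^{r+3}}{(r+3)!}+O(k^{r+2}).\qquad\square$$

**Proposition 3.2.** *In Theorem A, $\nu(L)\ne3$.*

*Proof.* Suppose $\nu(L)=3$. Kawamata–Viehweg vanishing for nef divisors [La, Example 4.3.7] gives $H^i(X,mL)=0$ for $i\ge2$ and $m\ge0$. So $h^0(mL)\ge\chi(mL)$, and by (2.2) there is a divisor $V\in|L|$.

If a surface $S$ is not contained in $V$, then $V|_S$ is effective, and it is nonzero by strict nefness. Therefore
$$L^2\cdot S=L\cdot V|_S>0\qquad\text{for every surface }S\not\subset V. \tag{3.1}$$

*Step 1: $\gamma=0$.* Otherwise $\kappa(L)\ge2$ by (2.2). Choose $m$ such that the map given by $|mL|$ has image of dimension at least two. Resolve this map by a birational morphism that is an isomorphism over $X\setminus V$, and let $M$ be the free part of the pulled-back system.

Two general members of $|M|$ meet in a nonzero 2-cycle with no component lying over $V$. By (3.1),
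$$0<L^2\cdot M^2\le m^2L^4=0,$$
a contradiction.

*Step 2: $L|_H$ is ample for general $H$.* We apply the Nakai–Moishezon criterion. The divisor $L$ is positive on curves, and $L^3\cdot H>0$. By (3.1) and Bertini's theorem, the only surfaces left to check are the irreducible surfaces $D\cap H$, with $D$ a component of $V$.

Suppose $q(L,D)=L^2\cdot D\cdot H=0$. Then $q(D,D)\ge0$ by (2.4), and $q(D,H)>0$ by strict nefness. So (T2), with $x=D$ and $y=L$, gives $L^3\cdot H=q(L,L)\le0$, a contradiction.

*Step 3: the Segre number.* By Step 2 we can fix $m\ge1$ such that
$$E_+=T_X^{\oplus5}(mL)\qquad\text{and}\qquad E_-=(\Omega^1_X)^{\oplus5}(mL)$$
are both ample on $H$. Since $T_X\cong\Omega^3_X(L)$, each bundle $S^kE_\pm\otimes\mathcal O(-H)$ embeds in a direct sum of bundles $(\Omega^1_X)^{\otimes p}(lL-H)$. These have no nonzero sections by (2.1), because $(lL-H)\cdot\alpha<0$. Lemma 3.1 gives
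$$s_4(E_+)\le0\qquad\text{and}\qquad s_4(E_-)\le0. \tag{3.2}$$

As $c_1^4=c_1^2c_2=0$, we may compute Chern numbers modulo $c_1^2$. The equality $\chi(\mathcal O_X)=1$ then reads
$$3c_2^2+c_1c_3-c_4=720,$$
and the Segre classes of $T_X$ are
$$s_1=c_1,\qquad s_2=-c_2,\qquad s_3=c_3-2c_1c_2,\qquad s_4=c_2^2+2c_1c_3-c_4 .$$
From $s(T_X^{\oplus5})=s(T_X)^5$ we get $c_1\cdot s_3(T_X^{\oplus5})=5c_1c_3$ and
$$s_4(T_X^{\oplus5})=5s_4+20s_1s_3+10s_2^2=15c_2^2+30c_1c_3-5c_4=3600+25c_1c_3 .$$

Dualising multiplies $s_i$ by $(-1)^i$. Twisting a bundle of rank 20 by $mL$ replaces $\xi^{23}$ by $(\xi+mc_1)^{23}$, which adds $23m\,c_1s_3$ to $s_4$. Hence
$$s_4(E_\pm)=3600+(25\pm115m)\,c_1c_3 .$$
The coefficients $25+115m$ and $25-115m$ have opposite signs. So one of these two numbers is at least $3600$, contradicting (3.2). $\square$

## 4. Threefolds with $K\equiv bL$

**Lemma 4.1.** *Let $W$ be a threefold that is either Gorenstein (possibly non-normal), or normal with $K_W$ $\mathbb Q$-Cartier. Let $L$ be a strictly nef Cartier divisor with $K_W\equiv bL$. Suppose that $W$ is not a normal variety with canonical singularities. Then:*

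*(a) $\nu(L)\ge2$;*

*(b) if $W$ is normal, $L$ is ample.*

Part (b), applied to a Cartier multiple of $L$, is Theorem B.

*Proof.* On the normalisation $\overline W$, the divisor $K_W$ pulls back to $K_{\overline W}+C$. Here $C\ge0$ is the conductor, and by Serre's criterion $C=0$ only if $W$ is normal.

Let $Y\to\overline W$ be the canonical modification [Ko, Theorem 1.31], and let $f\colon Y\to W$ be the composite. Thus $f$ is birational, $Y$ is canonical and $K_Y$ is $f$-ample. Write $K_Y+B=f^*K_W$, where $B$ pushes forward to $C$. The negativity lemma [KM, Lemma 3.39] gives $B\ge0$. If $B=0$, then $W$ is normal and $f$ is finite, hence an isomorphism, contrary to our assumption. So $B\ne0$.

By (T1), $K_Y+6L$ is nef. Fix a large integer $t>6$, and put
$$A=K_Y+tL,\qquad c=b+t>0,\qquad\text{so that}\qquad A+B\equiv cL .$$
The divisor $A$ is strictly nef on $Y$. Indeed, $K_Y$ is positive on the curves contracted by $f$, and $L$ is positive on all other curves.

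(a) For $H$ very ample on $Y$,
$$0<A\cdot B\cdot H\le c\,A\cdot L\cdot H\le c^2L^2\cdot H .$$

(b) Now $B$ is $f$-exceptional. A component $E$ of $B$ has $\dim f(E)\le1$, so $L$ is ample on $f(E)$. Hence $A|_E$ is ample if $t$ is large enough, and
$$c^3L^3\ge A^2\cdot cL\ge A^2\cdot B>0 .$$
So $A-K_Y=tL$ is nef and big. By the basepoint-free theorem $A$ is semiample, hence ample.

The strict transform of a surface $S\subset W$ is not contained in $B$, so $cL\equiv A+B$ is big on it. Thus $L^2\cdot S>0$, and $L$ is ample by the Nakai–Moishezon criterion. $\square$

**Corollary 4.2.** *Let $W$ be a Gorenstein threefold, possibly non-normal. Let $L$ be a strictly nef Cartier divisor with $\nu(L)=1$ and $K_W\equiv bL$. Then $W$ is a canonical Calabi–Yau threefold.*

*Proof.* By Lemma 4.1(a), $W$ is normal and canonical, so (T4) applies. If $b<0$, then $L$ is ample, which is false. If $b>0$, there is a divisor $G\in|mK_W|$ for some $m>0$. It is nonzero, so $0<L\cdot G\cdot H=mb\,L^2\cdot H=0$, which is absurd. Hence $K_W\equiv0$.

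Suppose $h^1(\mathcal O_W)>0$, and take the cover $F\times A\to W$ of (T4). Either $\dim A\ge2$, or $F$ is a canonical, hence Gorenstein, surface. By (T5), $L$ is ample on this factor, contradicting $\nu(L)=1$. So $h^1(\mathcal O_W)=0$.

Finally, $K_W\equiv0$ and Serre duality give $\chi(\mathcal O_W)=\chi(K_W)=-\chi(\mathcal O_W)$. Thus
$$0=\chi(\mathcal O_W)=1+h^2(\mathcal O_W)-h^0(K_W).$$
So $K_W$ has a nonzero section, and $K_W\sim0$. $\square$

## 5. Numerical dimension at most two

We use the next lemma twice: on $X$ to find $V$, and on $V$ to show that $\gamma=0$.

**Lemma 5.1.** *Let $L$ be a strictly nef Cartier divisor on $W$, where either*

*(i) $W$ is a smooth fourfold, $L=-K_W$ and $\nu(L)\le2$; or*

*(ii) $W$ is a canonical Calabi–Yau threefold and $\nu(L)=1$.*

*Suppose that $D\cdot\alpha>0$ for every prime divisor $D$; this is automatic if $\nu(L)=1$. Then $\chi(W,mL)\le0$ for $m\gg0$.*

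*Proof.* *Step 1: $H^0(W_{\rm reg},\Omega^p(mL))=0$ for every $p\ge0$ and $m\gg0$.*

Suppose not. Then there are nonzero sections $u_i$ of $\Omega^p(m_iL)$, for $0\le i\le r$ and distinct $m_i$, that are linearly dependent at the generic point. Choose them with $r\ge1$ minimal. The wedge products
$$u_1\wedge u_2\wedge\dots\wedge u_r\qquad\text{and}\qquad u_0\wedge u_2\wedge\dots\wedge u_r$$
are then nonzero and generically proportional.

Each is a section of $(\Omega^1)^{\otimes pr}(kL)$ for some $k$. If $Z$ is its divisor of zeros, (2.1) gives $(kL-Z)\cdot\alpha\ge0$, so $Z=0$. The ratio of the two sections therefore trivialises $(m_0-m_1)L$. This contradicts strict nefness.

*Step 2: the multiplier ideals are trivial away from a set of dimension at most one in $W$.*

Let $\pi\colon W'\to W$ be a resolution that is an isomorphism over $W_{\rm reg}$. Take $h$ and $\Theta$ on $\pi^*L$ as in (T6), and let $Z_m$ be the zero locus of $\mathcal I(h^m)$. We claim that $\dim\pi(Z_m)\le1$.

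Let $\lambda$ be the generic Lelong number of $\Theta$ along the strict transform of a prime divisor $D\subset W$. Then $0=L\cdot\alpha\ge\lambda\,D\cdot\alpha$, so $\lambda=0$. Hence $\pi(Z_m)$ contains no divisor, which proves the claim in case (ii).

In case (i) we have $W'=W$. If $Z_m$ contained a surface $S$, the first two parts of (T6) would give
$$0=L^3\cdot H\ge m^{-2}\,L\cdot S\cdot H>0 .$$
This proves the claim.

*Step 3: the even cohomology vanishes.*

Let $m\gg0$ and $\mathcal F=\omega_{W'}(mL)\otimes\mathcal I(h^m)$. By Step 1 and hard Lefschetz, $H^2(W',\mathcal F)=0$. Canonical singularities are rational, so $R\pi_*\omega_{W'}=\omega_W$. Consider the natural map
$$H^2(W,\pi_*\mathcal F)\longrightarrow H^2(W,\omega_W(mL))=H^2(W',\omega_{W'}(mL)).$$
It is surjective, because $\omega_W(mL)/\pi_*\mathcal F$ is supported in dimension at most one by Step 2. It also factors through $H^2(W',\mathcal F)=0$. So its target is zero.

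Since $K_W\sim-L$ or $K_W\sim0$, we get $H^2(W,mL)=0$ for $m\gg0$. Step 1 with $p=0$ gives $H^0(W,mL)=0$. In case (i), $H^4(W,mL)$ is dual to $H^0(W,-(m+1)L)=0$. Hence $\chi(W,mL)\le0$. $\square$

We now return to the fourfold $X$, with $L=-K_X$.

**Proposition 5.2.** *Suppose $\nu(L)=2$, and let $D$ be a prime divisor with $D\cdot\alpha=0$. Then $D$ is a canonical Calabi–Yau threefold and $D\sim L$.*

*Proof.* The hypothesis says that $q(L,D)=L^2\cdot D\cdot H=0$, so $\nu(L|_D)=1$. Since $q(L,L)=0$ and $q(L,H)>0$, (T2) gives $q(D,D)\le0$. Together with (2.4), this shows that the nef divisor $N=D+tL$, for $t\gg0$, satisfies $L\cdot N\cdot D\cdot H=0$.

Let $H'$ be an ample divisor on a resolution $D'$ of $D$. The pullback of $H$ to $D'$ is big, so $kH-H'$ is effective for some $k>0$. Since $L$ and $N$ are nef, on $D'$ we have
$$L^2\cdot H'=L\cdot N\cdot H'=0,\qquad N^2\cdot H'\ge0 .$$
By the equality case of (T2), $N$ is numerically a multiple of $L$ on $D'$, hence on $D$. The same then holds for $K_D=(D-L)|_D$. By Corollary 4.2, $D$ is a canonical Calabi–Yau threefold. In particular $D|_D\sim L|_D$, so $D$ is nef.

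We have $h^1(X,K_X)=h^3(X,\mathcal O_X)=0$. So the nowhere vanishing section of $K_D$ lifts to a section of $K_X+D$. This gives an effective divisor $G\sim D-L$ disjoint from $D$.

Since $G\cdot\alpha=0$, every component of $G$ satisfies the hypothesis on $D$, and is therefore nef by what we have just proved. But a curve $C\subset G$ would have $G\cdot C=(D-L)\cdot C=-L\cdot C<0$. Hence $G=0$. $\square$

### Proof of Theorem A

**(2).** By Proposition 3.2, $\nu(L)\le2$. By (2.2) and Lemma 5.1(i), there is a prime divisor $V$ with $V\cdot\alpha=0$. Strict nefness forbids this when $\nu(L)=1$. So $\nu(L)=2$.

**(3).** By Proposition 5.2, $V$ is a canonical Calabi–Yau threefold and $V\sim L$. Suppose $D\neq V$ is another prime divisor with $D\cdot\alpha=0$. Then $D\sim L$ as well, so $D|_V$ is effective and nonzero. This gives $L^3\cdot H=L\cdot D\cdot V\cdot H>0$, contradicting (2).

Every member of $|mL|$ has $\alpha$-degree zero, so it is supported on $V$ and equals $mV$. Thus $\kappa(L)=0$.

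**(1).** We have $\nu(L|_V)=1$. By Lemma 5.1(ii) and (2.2), for $m\gg0$,
$$0\ge\chi(V,mL)=\chi(X,mL)-\chi(X,(m-1)L)=\frac{m\gamma}{12}.$$
Since $\gamma\ge0$, we get $\gamma=0$.

**(4).** Let $g\colon X\to Y$ be the contraction and $F$ a general fibre. The target of an elementary Mori contraction from a smooth variety onto a surface is smooth [AW, §1]. As $X$ is rationally connected, $Y$ is a smooth rational surface.

For a curve $C\subset Y$ and $t\gg0$, (2.3) and $\nu(L)=2$ give
$$0\le(g^*C+tL)\cdot g^*C\cdot L^2=(C^2)\,(L^2\cdot F).$$
Since $L|_F$ is ample, $C^2\ge0$. A smooth rational surface without negative curves is $\mathbb P^2$ or $\mathbb P^1\times\mathbb P^1$.

In the second case, a general fibre $W$ of $X\to Y\to\mathbb P^1$ is a smooth threefold with $-K_W=L|_W$ strictly nef. By (T4), $L^3\cdot W>0$, contradicting (2). Hence $Y\cong\mathbb P^2$, and $\rho(X)=\rho(Y)+1=2$. $\square$
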